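\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Sticking, memory and rebound in the pressureless limit\\ of the degenerate Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract.} We let the pressure $\delta\vr^\gamma$ and the viscosity $\ep\alpha\vr^\alpha$ vanish independently in the one-dimensional Navier--Stokes system with nonlocal forces. The results are global in time, and the limit data are arbitrary measures of finite energy. For $\alpha\le\gamma\le\alpha+1$ and convex potentials the limit is the sticky particle solution whenever $\delta\ll\ep^{(\gamma-1)/\alpha}$. For $\alpha=\gamma$ this threshold is optimal: on it, colliding mass can rebound with any coefficient of restitution in $(0,1)$. Under Newtonian repulsion there is no single limit, and each value of $\lim\delta/\ep$ selects its own weak solution. The proof rests on an energy inequality weighted by the accumulated stress.

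\section{Introduction}

Clouds of dust and large groups of interacting individuals are described by the pressureless Euler system
\begin{equation}\label{E}
\begin{cases}
\pa_t\vr+\pa_x(\vr u)=0,\\
\pa_t(\vr u)+\pa_x(\vr u^2)=-\nu\vr u-\vr\,\pa_xW*\vr,\\
W(x)=\kappa|x|+W_0(x).
\end{cases}
\end{equation}
Here $\nu\ge0$, $\kappa\in\R$, and $W_0$ is smooth, even and convex, with bounded derivatives of order two and higher. The Newtonian part of $W$ is attractive for $\kappa>0$ and repulsive for $\kappa<0$. The choice
\begin{equation}\label{model}
\nu=1,\qquad W(x)=-|x|+\tfrac12x^2
\end{equation}
is the model of collective behaviour analysed in \cite{CCZ}. Its classical solutions may concentrate mass in finite time. Weak solutions are not unique, because \eqref{E} contains no collision law.

One expects the missing law to be inherited from a gas with small pressure and small viscosity,
\begin{equation}\label{NS}
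\begin{cases}
\pa_t\vr+\pa_x(\vr u)=0,\\
\pa_t(\vr u)+\pa_x(\vr u^2)+\delta\,\pa_x\vr^\gamma-\ep\,\pa_x(\alpha\vr^\alpha\pa_xu)=-\nu\vr u-\vr\,\pa_xW*\vr .
\end{cases}
\end{equation}
Carrillo, Wr\'oblewska-Kami\'nska and Zatorska \cite{CWZ} justified the passage from \eqref{NS} to \eqref{E} for the model \eqref{model} with $\alpha=\gamma\le 3/2$ and $\delta=\ep$, up to the blow-up time of the classical solution. We ask which collision law is produced afterwards, when $\delta$ and $\ep$ are unrelated.

Throughout the paper
\begin{equation}\label{exp}
\gamma>1,\qquad 0<\alpha\le\gamma\le\alpha+1 .
\end{equation}
This range contains the case $\alpha=\gamma$ and the shallow water equations, $\alpha=1$, $\gamma=2$. The answer is governed by the number
\begin{equation}\label{beta}
\beta=\delta\,\ep^{-(\gamma-1)/\alpha}.
\end{equation}
Viscosity stops any collision at a density of order $\ep^{-1/\alpha}$, and $\beta$ is the size of the specific internal energy at that density. We prove that for convex $W$ the condition $\beta\to0$ always leads to sticky particles. This includes regimes in which the clusters are held up by pressure rather than by viscosity. For $\alpha=\gamma$ we obtain the following picture.
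\begin{center}
\begin{tabular}{l|l|l}
regime & $\kappa\ge0$ & $\kappa<0$\\ \hline
$\delta/\ep\to\lambda<\infty$ & sticky & one limit for each $\lambda$, with fading memory\\
$\ep\ll\delta\ll\ep^{1-1/\gamma}$ & sticky & inelastic, without memory
\end{tabular}
\end{center}
For $\delta\gtrsim\ep^{1-1/\gamma}$ collisions need not be inelastic, even in the absence of forces.

Sticky particle solutions were constructed by E, Rykov and Sinai \cite{ERS} and by Brenier and Grenier \cite{BG}. Natile and Savar\'e \cite{NS} described them by a differential inclusion on the cone of monotone maps, and Brenier, Gangbo, Savar\'e and Westdickenberg \cite{BGSW} added forces. Carrillo and Galtung \cite{CG} identified these Lagrangian solutions with the entropy solutions of \cite{NT} and used them to continue the solutions of \cite{CCZ}. Leslie and Tan \cite{LT} recently extended the entropy approach to the Euler--Poisson-alignment system. Both \cite{CG} and \cite{LT} raise the question of which continuation is physical. Our results show that under repulsion the Navier--Stokes system does not single one out.

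On the side of singular limits, Boudin \cite{Bou} treated vanishing viscosity when there is no pressure. Chen and Liu \cite{CL} treated vanishing pressure for inviscid Riemann problems. The limit $\delta\to0$ at fixed viscosity is studied in \cite{Liang}, and the limit $\ep\to0$ at fixed pressure in \cite{CCYZ}. Closest to the present paper, besides \cite{CWZ}, is the work of Brenier \cite{Bre}, who reduced a system with linked pressure and viscosity on the torus to a monotone evolution of the particle positions. We use that idea when $\alpha=\gamma$ and $\delta=O(\ep)$. It gives no information for $\delta\gg\ep$, since the constant in Gronwall's lemma is then of order $\delta/\ep$.

Our main tool replaces the relative entropy of \cite{CWZ} and needs no regular limit solution. We weight the energy by a function of the impulse transmitted through each particle. As in Tartar's div-curl argument \cite{Tar}, pairing two conservation laws produces a term with a sign. Two choices of the weight then give strong convergence of the velocity and the absence of rebound. We also use the entropy of Bresch and Desjardins \cite{BD}, the maximum principle for the stress found by Constantin, Drivas, Nguyen and Pasqualotto \cite{CDNP}, and the one-sided estimate of Burtea and Haspot \cite{BH}. The rebounding solutions are affine motions, a classical ansatz in gas dynamics, see e.g.\ \cite{Sid}.

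Section \ref{S2} contains the definitions and the main results. The a-priori estimates are collected in Section \ref{S3}, the weighted inequality is derived in Section \ref{S4}, and the proofs are completed in Section \ref{S5}.

\section{Preliminaries and the main results}\label{S2}

The total mass is one, and $m\in\Omega=(0,1)$ is the mass variable. We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and the scalar product of $L^2=L^2(\Omega)$. Integrals without limits are over $\Omega$, and $[h]=h(1)-h(0)$. Subscripts $t,m$ denote derivatives, $\kappa_-=\max\{-\kappa,0\}$, and $T>0$ is arbitrary.

\subsection{Solutions to the Navier--Stokes system}

As in \cite{CCYZ}, the gas fills a moving interval with stress-free ends. Let $X(t,m)$ be the position of the particle with mass $m$ to its left. Then $u=X_t$ and $\tau=X_m=1/\vr$. Put
\[
p=\delta\tau^{-\gamma},\qquad e=\frac{\delta\tau^{1-\gamma}}{\gamma-1},\qquad \vp=\ep\tau^{-\alpha},\qquad k=\frac{\alpha\vp}{\tau},
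\]
so that $e_t=-pu_m$ and $\vp_t=-ku_m$. System \eqref{NS} becomes
\begin{equation}\label{L}
u_t+S_m=f[X]-\nu u,\qquad S=p-ku_m=p+\vp_t,\qquad S|_{m=0,1}=0,
\end{equation}
where
\[
f[X](m)=-\kappa(2m-1)-\int W_0'\big(X(m)-X(m')\big)\,dm' .
\]
The map $f$ is Lipschitz in $L^2$ and in $L^1$, and $f[X]$ has mean zero. On the cone $\K\subset L^2$ of nondecreasing functions it satisfies
\begin{equation}\label{fm}
\pa_mf[X]\le2\kappa_-\quad\text{in the sense of distributions.}
\end{equation}
The centre of mass obeys a closed linear equation, so we normalise $\int X=\int u=0$. In particular $X(t,0)\le0\le X(t,1)$.

Let $0<\ep,\delta\le1$. We call initial data \emph{regular} if they are smooth on $[0,1]$ with mean zero and $\tau>0$, and if $\vr\le1$ and $S=0$ at both ends. A solution is \emph{classical} if $\tau>0$, the functions $u,u_t,u_m,u_{mm},\tau,\tau_m,\tau_{mm}$ are continuous up to the boundary, and $X$ is smooth for $0<m<1$.

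\begin{proposition}\label{P:ex}
For regular data, \eqref{L} has a global classical solution.
\end{proposition}

Now let $\ep_n,\delta_n\to0$, and let $(X_0,u_0)\in\K\times L^2$ have mean zero.

\begin{definition}\label{D:wp}
Regular data $(X_0^n,u_0^n)$ are \emph{well prepared} for $(X_0,u_0)$ if
\[
X^n_0\to X_0,\qquad u^n_0\to u_0,\qquad \pa_m\vp^n_0\to0\qquad\text{in }L^2,
\]
\[
\sigma_n:=\max\,(S^n_0)_-\to0,\qquad (\ep_n+\delta_n)[X_0^n]\to0 .
\]
\end{definition}

Such data exist for every $(X_0,u_0)$ and all sequences $\ep_n,\delta_n\to0$. Indeed, for fixed smooth data with $\tau>0$, and $\vr\le1$ at the ends, only the condition $S=0$ at the ends is missing. To enforce it, replace
\begin{equation}\label{corr}
u_m\quad\text{by}\quad(1-\chi)u_m+\chi\,p/k,
\end{equation}
where $0\le\chi\le1$ is a cut-off equal to one at the ends. This multiplies $S$ by $1-\chi$, and it changes $u$ arbitrarily little if the support of $\chi$ is small. A diagonal argument gives the general case.

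\subsection{Solutions to the Euler system}

A curve $X(t)\in\K$ defines the density $X(t)_\#dm$ and the momentum $X(t)_\#(X_t\,dm)$. Convergence of $X$ in $L^2$ is convergence of the density in the quadratic Wasserstein distance. Every centred probability measure $\vr_0$ with finite second moment, together with any velocity of mean zero in $L^2(\vr_0)$, is represented by a pair $(X_0,u_0)$. In \eqref{E} we use the convention $\operatorname{sgn}0=0$.

Let $N_\K(X)=\{\xi\in L^2:\la\xi,Y-X\ra\le0\text{ for all }Y\in\K\}$ be the normal cone. We need two elementary facts.
\begin{itemize}
\item[(K1)] If $0\le\Phi\in H^1_0(\Omega)$, then $\la\Phi_m,Y\ra\le0$ for all $Y\in\K$. If moreover $X\in\K$ is constant on each component of $\{\Phi>0\}$, then $\la\Phi_m,X\ra=0$, and so $\Phi_m\in N_\K(X)$.
\item[(K2)] If a curve $X$ in $\K$ is differentiable at $t$, then $X_t$ is orthogonal to $N_\K(X(t))$ and is constant on every interval on which $X(t)$ is constant.
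\end{itemize}
The first follows by integration by parts. For the second, compare left and right difference quotients.

\begin{definition}\label{D:la}
Let $0\le\lambda<\infty$. We call $X$ the \emph{$\lambda$-solution} if there is $v$ such that $X,v\in H^1(0,T;L^2)$, $X(t)\in\K$, $(X,v)(0)=(X_0,u_0)$, and for a.e.\ $t$
\begin{equation}\label{lam}
v-X_t\in N_\K(X),\qquad v_t=f[X]-\nu X_t-\lambda(v-X_t).
\end{equation}
For $\kappa\ge0$ the $0$-solution is called the \emph{sticky solution}.
\end{definition}

The $\lambda$-solution exists and is unique. For given $v\in L^2(0,T;L^2)$ the inclusion has a unique solution $X\in H^1(0,T;L^2)$, and two such solutions satisfy $\|X(t)-\tilde X(t)\|\le\int_0^t\|v-\tilde v\|$, see \cite[Lemme 3.1, Th\'eor\`eme 3.6]{Brezis}. The second equation is then the Volterra equation
\begin{equation}\label{volt}
v(t)=u_0+(\lambda-\nu)(X(t)-X_0)+\int_0^t\big(f[X]-\lambda v\big)\,ds,
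\end{equation}
which is solved by Picard iteration.

For $\nu=0$ the $0$-solution is the Lagrangian solution of \cite{BGSW,CG}. If also $W=0$, it is the projection of $X_0+tu_0$ onto $\K$, which is the usual sticky particle flow \cite{NS}. The difference $v-X_t$ records the momentum lost in past collisions, and \eqref{lam} says that this record fades at rate $\lambda$. The next notion corresponds to $\lambda=\infty$. Set
\begin{equation}\label{w}
w[X](t)=u_0-\nu(X(t)-X_0)+\int_0^tf[X]\,ds .
\end{equation}

\begin{definition}\label{D:in}
A Lipschitz curve $X:[0,T]\to\K$ with $X(0)=X_0$ is an \emph{inelastic solution} if there are a set $\G\subset[0,T]$ of full measure with $0\in\G$, and a bounded nondecreasing map $\Sigma:\G\to H_0^1(\Omega)$ with $\Sigma(0)=0$, such that $X_t=w[X]-\Sigma_m$ a.e.\ and
\begin{equation}\label{inel}
\pa_mX(t)\le\kappa_-(t-s)^2\quad\text{on the open set }\{\Sigma(t)>\Sigma(s)\},\qquad s,t\in\G,\ s<t .
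\end{equation}
\end{definition}

Here $\Sigma(t,m)$ is the impulse transmitted through the particle $m$. Condition \eqref{inel} states that particles which have exchanged momentum separate no faster than repulsion can drive them apart from rest. For $\kappa\ge0$ they never separate.

\subsection{The main results}

Let $X^n$ be classical solutions of \eqref{L} with parameters $\ep_n,\delta_n\to0$ and with data well prepared for $(X_0,u_0)$. Let $\beta_n$ be given by \eqref{beta}. We say that $X^n$ \emph{converges strongly} to $X$ if
\begin{equation}\label{strong}
X^n\to X\ \text{ in }C([0,T];L^2),\qquad u^n\to X_t\ \text{ in }L^2((0,T)\times\Omega).
\end{equation}

\begin{theorem}\label{T1}
Assume \eqref{exp}, $\kappa\ge0$ and $\beta_n\to0$. Then $X^n$ converges strongly to the sticky solution. The limit is an inelastic solution, and it defines a weak solution of \eqref{E}.
\end{theorem}

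\begin{theorem}\label{T2}
Assume $\alpha=\gamma>1$, $\kappa\in\R$, $\beta_n\to0$ and $\delta_n/\ep_n\to\lambda\in[0,\infty]$.
\begin{itemize}
\item[(i)] If $\lambda<\infty$, then $X^n$ converges strongly to the $\lambda$-solution.
\item[(ii)] If $\lambda=\infty$, then every subsequence has a further subsequence converging strongly to an inelastic solution.
\end{itemize}
In both cases the limit defines a weak solution of \eqref{E}.
\begin{itemize}
\item[(iii)] For the model \eqref{model} there are data, with uniform density and affine velocity, for which different values of $\lambda\in[0,\infty]$ give different limits. For $\lambda<\infty$ the whole mass collapses to a point with velocity $-c\,(m-\frac12)$, where $c>0$ is independent of $\lambda$. It stays there for exactly the time
\[
\frac1\lambda\log\Big(1+\frac{\lambda c}2\Big)\qquad\Big(\frac c2\ \text{ if }\lambda=0\Big).
\]
For $\lambda=\infty$ it is not concentrated at a point on any time interval.
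\end{itemize}
\end{theorem}

For the last result, let $\gamma'=\gamma/(\gamma-1)$. For $\beta\in(0,\infty]$ let $r(\beta)$ be the first zero in $(-1,\infty)$ of the solution of
\begin{equation}\label{Z}
\frac{dZ}{db}=-b-\Big(\frac{(\gamma-1)Z_+}{\beta}\Big)^{\gamma'},\qquad Z(-1)=0 .
\end{equation}
Let $Y\in\K$ be the inverse distribution function of
\[
\hat\vr(x)=\Big(\frac{\gamma-1}{2\gamma}(\ell^2-x^2)\Big)_+^{1/(\gamma-1)},
\]
where $\ell$ is chosen so that the mass is one.

\begin{theorem}\label{T3}
The function $r$ is an increasing bijection from $(0,\infty]$ onto $(0,1]$. Let $\alpha=\gamma>1$, $W=0$, $\nu=0$, and let $\ep_n,\delta_n\to0$ with $\beta_n\to\beta_*\in(0,\infty]$. Then there are data, well prepared for $(Y,-Y)$, such that
\[
X^n\to\bar a(t)Y\ \text{ in }C([0,T];L^2),\qquad
\bar a(t)=\begin{cases}1-t,&t\le1,\\ r(\beta_*)(t-1),&t\ge1.\end{cases}
\]
The sticky solution with these data is $(1-t)_+Y$. Hence the condition $\beta_n\to0$ in Theorem \ref{T1} cannot be weakened.
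\end{theorem}

\begin{remark}
The scaling of \cite{CWZ} is $\lambda=1$. By Theorem \ref{T2}, multiplying the pressure there by a constant changes the limit after blow-up. For $\kappa\ge0$, Theorems \ref{T1} and \ref{T2} together show that all $\lambda$-solutions coincide.
\end{remark}

\begin{remark}
We prove optimality of the threshold only for $\alpha=\gamma$ and without forces. We do not claim that inelastic solutions are unique when $\kappa<0$. The approximating flows are classical solutions with a free boundary, whereas \cite{CWZ} works with weak solutions on the line.
\end{remark}

\section{A-priori estimates for the Navier--Stokes system}\label{S3}

We consider one classical solution with regular data and drop the index $n$. The constant $C$ depends only on $T,W,\nu,\alpha,\gamma$ and on upper bounds for $\|X_0\|$, $\|u_0\|$, $\|\pa_m\vp_0\|$, $\sigma$, $\delta[X_0]$ and $\beta$. It is therefore uniform in $n$ in the setting of Theorems \ref{T1} and \ref{T2}. We write $f=f[X]$.

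\subsection{The basic energy estimate}

At the ends of $\Omega$ we have $\vp_t=-p$. So $\vp$ and $p$ decrease in time there, and they are bounded by $\ep$ and $\delta$ respectively. Consequently
\begin{equation}\label{ephi}
\|\vp\|_\infty\le\ep+\|\vp_m\|,\qquad e=\frac{\beta}{\gamma-1}\,\vp^{(\gamma-1)/\alpha}.
\end{equation}
In particular $e\le C$ at $t=0$. Multiplication of \eqref{L} by $u$ gives
\[
\frac d{dt}\int\Big(\frac{u^2}2+e\Big)+\int ku_m^2=\la f-\nu u,u\ra .
\]
Since $\|f\|\le C(1+\|X\|)$ and $X_t=u$, Gronwall's lemma yields
\begin{equation}\label{en}
\sup_{[0,T]}\big(\|X\|+\|u\|\big)+\int_0^T\!\!\int ku_m^2\le C .
\end{equation}

\subsection{Bresch--Desjardins entropy estimate}

The effective velocity $v=u+\vp_m$ satisfies
\begin{equation}\label{v}
v_t=f-\nu u-p_m .
\end{equation}
Let $R=[pX]=\sum_{m=0,1}p|X|\ge0$. Since $[pu]=R'+\sum_{m=0,1}|p_t||X|$, multiplying \eqref{v} by $v$ we get
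\[
\frac d{dt}\Big(\int\Big(\frac{v^2}2+e\Big)+R\Big)+\int p_m\vp_m+\sum_{m=0,1}|p_t||X|=\la f-\nu u,v\ra .
\]
Here $p_m\vp_m\ge0$ and $R(0)\le\delta[X_0]$. With \eqref{ephi} and \eqref{en} we obtain
\begin{equation}\label{BD}
\sup_{[0,T]}\|\vp\|_{H^1}+\int_0^T\Big(\int p_m\vp_m+\sum_{m=0,1}|p_t||X|\Big)dt\le C,\qquad e\le C\beta .
\end{equation}
If $\alpha=\gamma$, then $p=(\delta/\ep)\vp$, and $p_t=-(\delta/\ep)p$ at the ends. Thus
\begin{equation}\label{relax}
\int_0^T\big(\|\vp_m\|^2+R\big)\,dt\le C\,\frac\ep\delta\qquad(\alpha=\gamma).
\end{equation}

Next, $\vp\tau\le\ep(1+\tau)$ if $\alpha\le1$, and $\vp\tau=\ep^{1/\alpha}\vp^{1-1/\alpha}\le C\ep^{1/\alpha}$ if $\alpha>1$. Moreover $p\tau=(\gamma-1)e$ and $k\tau^2=\alpha\vp\tau$. By \eqref{en} and the Cauchy--Schwarz inequality, for every function $|\chi|\le1$,
\begin{equation}\label{Stau}
\int_0^T\!\!\int|\chi S|\tau\le C\beta+C\Big(\ep^{\min\{1,1/\alpha\}}\int_0^T\!\!\int\chi^2(1+\tau)\Big)^{1/2}.
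\end{equation}

\subsection{Estimates of the stress and of the impulse}

We have $\tau_t/\tau=(p-S)/(\alpha\vp)$. Differentiating $S=p-ku_m$ in time, as in \cite{CDNP}, we find
\[
S_t=k(S_{mm}-f_m)+(p-S)\Big(\nu+\frac{(1+\alpha-\gamma)p-(1+\alpha)S}{\alpha\vp}\Big).
\]
The last term is nonnegative where $S\le0$, because $\gamma\le\alpha+1$. By \eqref{fm}, the function $\tilde S=S+\sigma+\kappa_-m(1-m)$ satisfies $\tilde S_t\ge k\tilde S_{mm}$ wherever it is negative. It is nonnegative on the parabolic boundary. The minimum principle gives
\begin{equation}\label{Slow}
S\ge-\sigma-\kappa_-m(1-m).
\end{equation}

Define the impulse
\[
\Sigma(t,m)=\int_0^tS\,ds=\vp-\vp_0+\int_0^tp\,ds .
\]
It vanishes at both ends, and by \eqref{L}
\begin{equation}\label{uw}
u=w[X]-\Sigma_m .
\end{equation}
Together with \eqref{en}, \eqref{BD} and \eqref{Slow}, this implies
\begin{equation}\label{Sig}
\sup_{[0,T]}\|\Sigma\|_{H^1}+\sup_{m\in\Omega}\int_0^T\big(|S|+p\big)\,dt\le C .
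\end{equation}

\subsection{Global existence}

\begin{proof}[Proof of Proposition \ref{P:ex}]
Here the constants may depend on $\ep,\delta$ and the data. The function $M=\int_0^mu$ solves
\[
M_t=kM_{mm}-p-\nu M+\int_0^mf,\qquad M|_{m=0,1}=0,\qquad\tau_t=M_{mm}.
\]
The condition $S=0$ at the ends is the compatibility condition for this problem. The linear Schauder estimates \cite[Ch.~IV]{LSU} and the contraction principle give a local solution in the usual way. It can be continued as long as $\tau$ stays in a compact subset of $(0,\infty)$ and is bounded in some H\"older norm. The identity $\vp+\int_0^tp\,ds=\vp_0+\Sigma$ is an ordinary differential equation for $\vp$, and it shows that $\tau$ is as regular in $m$ as $M$ is. The Schauder estimates for \eqref{L}, iterated in the interior, then show that the solution is classical.

By \eqref{BD}, $\tau$ is bounded below. If it is also bounded above, then \eqref{en} and \eqref{BD} bound $\tau$ in $L^\infty(0,T;H^1)$ and $\tau_t$ in $L^2((0,T)\times\Omega)$, and hence $\tau$ in a H\"older space. It remains to bound $\tau$ from above, for which we follow \cite{BH}.

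Since $\gamma\ge\alpha$, $p$ is a convex function of $\vp$, and $\pi=dp/d\vp\in[0,C]$. Let $q=v_m=\tau_t+\vp_{mm}$. Then $p_{mm}\ge\pi(q-\tau_t)$, so \eqref{v} and \eqref{fm} give
\[
q_t\le2\kappa_--\pi q+(\pi-\nu)\tau_t .
\]
Regard $\pi$ as a function of $\tau$ and put $H(\tau)=\int_1^\tau(\pi-\nu)$. Then $|H|\le C(1+\tau)$ and
\[
(q-H)_t\le-\pi(q-H)+C(1+\tau).
\]
Hence $q(t,\cdot)\le C(1+N(t))$, where $N(t)$ is the maximum of $\tau$ on $[0,t]\times[0,1]$. At an interior maximum of $\tau(t,\cdot)$ we have $\vp_{mm}\ge0$, so $\tau_t\le q\le C(1+N)$. At the ends, $\vp_t=-p\ge-C\vp$. Gronwall's lemma bounds $N$ on $[0,T]$.
\end{proof}

\subsection{Weak compactness}

We return to the sequence $X^n$ and assume $\beta_n\to0$.

\begin{lemma}\label{L:comp}
Along a subsequence, for every $t\in[0,T]$,
\[
X^n(t)\rightharpoonup X(t),\qquad f[X^n(t)]\rightharpoonup f[X(t)],\qquad u^n(t)\rightharpoonup u(t)\qquad\text{in }L^2,
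\]
and $\Sigma^n(t)\to\Sigma(t)$ uniformly and weakly in $H_0^1$. Moreover $X(t)\in\K$, $X=X_0+\int_0^tu\,ds$ and $u=w[X]-\Sigma_m$.
\end{lemma}

\begin{proof}
The curves $X^n$ are uniformly Lipschitz in $L^2$, so a subsequence converges weakly at every time. A weakly convergent sequence in $\K$ converges a.e.\ and in $L^1$. This identifies the limit of $f[X^n]$.

By \eqref{Slow} and \eqref{Sig}, the functions $\Sigma^n+Ct$ are nondecreasing in $t$ and bounded in $H^1$. We apply Helly's theorem at each rational $m$ and use equicontinuity in $m$. The convergence of $u^n(t)$ follows from \eqref{uw}.
\end{proof}

\section{The weighted energy inequality}\label{S4}

Fix $\psi\in H^1(\Omega)$. In this section $C$ may also depend on $\psi$. Put $A^n=\Sigma^n-\psi$ and
\begin{equation}\label{J}
J^n(t)=\mathrm e^{\nu t}\int A^n_+\Big(e^n-\frac12(A^n_m)^2-A^n_mu^n\Big),
\end{equation}
\[
\D^n(s,t)=J^n(t)-J^n(s)+\int_s^t\mathrm e^{\nu t'}\!\int A^n_+A^n_m\,f[X^n]\,dm\,dt' .
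\]
Note that $\D^n$ is additive over adjacent time intervals.

\begin{proposition}\label{P:key}
Let $\beta_n\to0$. Assume that either
\[
\text{\rm(a)}\ \ \kappa\ge0,\qquad\text{or}\qquad\text{\rm(b)}\ \ \alpha=\gamma\ \text{ and }\ \delta_n/\ep_n\to\infty .
\]
After passing to a further subsequence in Lemma \ref{L:comp}, there is a set $\G\subset[0,T]$ of full measure, containing $0$, such that $\Sigma$ is nondecreasing on $\G$ and
\begin{equation}\label{key}
\limsup_{n\to\infty}\D^n(s,t)\le0\qquad\text{for all }\psi\in H^1(\Omega)\text{ and all }s<t\text{ in }\G .
\end{equation}
\end{proposition}

\subsection{Derivation of the inequality}

We drop the index $n$. Since $A_t=S$, equation \eqref{L} gives
\[
\pa_t\Big(e-\frac12A_m^2-A_mu\Big)=-pu_m-S_mu-A_m(f-\nu u).
\]
Let $g\ge0$ be smooth with $0\le g'\le1$. Because $S$ vanishes at the ends,
\[
-\int g(A)S_mu=\int g'(A)SA_mu+\int g(A)Su_m .
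\]
Using $(S-p)u_m=-ku_m^2$, we arrive at
\begin{equation}\label{id1}
\frac d{dt}\int g(A)\Big(e-\frac12A_m^2-A_mu\Big)
=\int g'(A)S\Big(e-\frac12A_m^2\Big)-\int g(A)\big(ku_m^2+A_m(f-\nu u)\big).
\end{equation}
After multiplication by $\mathrm e^{\nu t}$, the terms containing $\nu$ add up to $\nu\mathrm e^{\nu t}\int g(A)(e-\frac12A_m^2)\le C\beta$. By \eqref{BD} and \eqref{Sig}, $\int_0^T\!\int|S|e\le C\beta$. By \eqref{Slow}, $-\int g'(A)SA_m^2\le C(\sigma+\kappa_-)$. Integrating in time and letting $g$ tend to the positive part, we get
\begin{equation}\label{D1}
\D(s,t)\le C\beta+C(\sigma+\kappa_-)(t-s).
\end{equation}
Together with \eqref{Slow}, this proves Proposition \ref{P:key} in case (a), with $\G=[0,T]$.

Under repulsion a cluster can be in tension, and \eqref{D1} is useful only on short time intervals. In case (b) we therefore derive a second inequality from \eqref{v}, where the flux $p$ is positive. Put $B=A-\vp$, so that $B_t=p$. The same computation gives
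\begin{equation}\label{id2}
\begin{split}
\frac d{dt}\int g(B)\Big(e-\frac12B_m^2-B_mv\Big)
={}&\int g'(B)\,p\Big(e-\frac12B_m^2-B_m\vp_m\Big)\\
&-\int g(B)\big(p_m\vp_m+B_m(f-\nu u)\big)-[g(B)pu].
\end{split}
\end{equation}
Define
\[
\tilde J(t)=\mathrm e^{\nu t}\Big(\int B_+\Big(e-\frac12B_m^2-B_mv\Big)+[B_+pX]\Big).
\]
The bounds of Section \ref{S3} imply
\begin{equation}\label{JJ}
|\tilde J-J|+\Big|\int(B_+B_m-A_+A_m)f\Big|\le C\big(\|\vp\|_{H^1}+R\big).
\end{equation}
We estimate the right-hand side of \eqref{id2} as follows.
\begin{itemize}
\item We have $-\frac12B_m^2-B_m\vp_m\le\frac12\vp_m^2$, and $p\vp_m^2=\vp\,p_m\vp_m$ since $\alpha=\gamma$.
\item At the ends, $(g(B)p)_t\le p^2\le p$. Hence $\frac d{dt}[g(B)pX]-[g(B)pu]\le R$.
\item After multiplication by $\mathrm e^{\nu t}$, the terms containing $\nu$ add up to
\[
\nu\mathrm e^{\nu t}\Big(\int g(B)\Big(e-\frac12B_m^2-B_m\vp_m\Big)+[g(B)pX]\Big)\le C(\beta+\|\vp_m\|+R).
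\]
\end{itemize}
We integrate in time, let $g$ tend to the positive part, and use \eqref{BD}, \eqref{Sig} and \eqref{JJ}. With $E(t)=\|\vp(t)\|_{H^1}+R(t)$ the result is
\begin{equation}\label{D2}
\D(s,t)\le C\sup_{[s,t]}\|\vp\|_\infty\int_s^t\!\!\int p_m\vp_m+C\Big(\beta+E(s)+E(t)+\int_s^tE\,dt'\Big).
\end{equation}

\subsection{Estimate of the remainder}

We finish the proof in case (b) by using \eqref{D1} near large collisions and \eqref{D2} elsewhere.

By \eqref{ephi} and \eqref{relax}, $E^n\to0$ in $L^1(0,T)$. Along a subsequence, $E^n(t)\to0$ for all $t$ in a set $\G$ of full measure, and $0\in\G$ by Definition \ref{D:wp}. Since $\vp_t\le S$,
\begin{equation}\label{phiS}
\vp^n(t)-\vp^n(s)\le\Sigma^n(t)-\Sigma^n(s),\qquad s<t .
\end{equation}
Hence $\Sigma$ is nondecreasing on $\G$.

Let $s<t$ be in $\G$ and $0<h<1$. Choose a partition $s=t_0<\dots<t_N=t$ by points of $\G$, with mesh at most $h$. Fix $C_0$ such that $S^n\ge-C_0$ for all $n$, and put
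\[
y_j^n=\int_{t_j}^{t_{j+1}}(S^n+C_0)\,dt'\ge0 .
\]
By \eqref{Sig}, $\|y^n_j\|_{H^1}\le C$ and $\sum_j\|y_j^n\|_{L^1}\le C$.

At most $Ch^{-1/2}$ indices satisfy $\|y^n_j\|_{L^1}>h^{1/2}$. The corresponding intervals have total length at most $Ch^{1/2}$, and on them we apply \eqref{D1}.

For the other indices, the Gagliardo--Nirenberg inequality gives
\[
\|y_j^n\|_\infty\le C\|y_j^n\|_{L^1}^{1/3}\|y_j^n\|_{H^1}^{2/3}\le Ch^{1/6}.
\]
By \eqref{phiS}, $\vp^n\le CE^n(t_j)+Ch^{1/6}$ on $[t_j,t_{j+1}]\times\Omega$. On these intervals we apply \eqref{D2}.

We sum over $j$ and use \eqref{BD}. Since the partition does not depend on $n$,
\[
\limsup_{n\to\infty}\D^n(s,t)\le Ch^{1/2}+Ch^{1/6}.
\]
Letting $h\to0$ completes the proof of Proposition \ref{P:key}. \qed

\section{Conclusion of the proofs}\label{S5}

In Sections \ref{S51} and \ref{S52} we work under the assumptions of Proposition \ref{P:key}, along the subsequence chosen there. We write $f^n=f[X^n]$, $f=f[X]$ and $w=w[X]$, and $w^n$ denotes \eqref{w} for the $n$-th solution and its data.

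\subsection{Strong convergence of the velocity}\label{S51}

Let
\[
d(t)=\limsup_{n\to\infty}\|u^n(t)-u(t)\|,\qquad D(t)=\int_0^td\,ds,
\]
and let $z^n=\Sigma_m^n-\Sigma_m=(w^n-w)-(u^n-u)$. Then $z^n(t)\rightharpoonup0$ for every $t$. By Fatou's lemma and the Lipschitz property of $f$,
\begin{equation}\label{def}
\limsup_n\big(\|f^n-f\|+\|w^n-w\|\big)\le CD,\qquad\limsup_n\|z^n\|\le d+CD .
\end{equation}

Fix $t\in\G$ with $t>0$, and $\theta>0$. We apply \eqref{key} on $(0,t)$ with $\psi=\Sigma(t)-\theta$. For $s\in\G\cap[0,t]$, the function $A^n(s)$ converges uniformly to
\[
A(s)=\theta-\big(\Sigma(t)-\Sigma(s)\big)\le\theta,
\]
and $A^n_m=A_m+z^n$. Put $\omega(s,\theta)=\|A_m(s)\mathbf 1_{\{A(s)>0\}}\|$. As $\theta\downarrow0$, the set $\{A(s)>0\}$ decreases to $\{\Sigma(s)=\Sigma(t)\}$, on which $A_m(s)=\Sigma_m(s)-\Sigma_m(t)$ vanishes a.e. Thus $\omega(s,\theta)\to0$, and $\omega$ is bounded. In the next three estimates $C$ does not depend on $\theta$.

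At time $t$ we have $A=\theta$ and $A_m^n=z^n\rightharpoonup0$. Therefore
\[
J^n(t)=\theta\,\mathrm e^{\nu t}\int\Big(-\frac12(z^n)^2-z^n(u^n-u)\Big)+o(1)
=\frac\theta2\,\mathrm e^{\nu t}\big(\|u^n-u\|^2-\|w^n-w\|^2\big)+o(1).
\]
At time $0$ we have $z^n=0$, so
\[
\limsup_n|J^n(0)|\le C\theta\,\omega(0,\theta).
\]
For the force we write $A^n_mf^n=A_mf^n+z^nf+z^n(f^n-f)$. By \eqref{def}, for $s\in\G\cap[0,t]$,
\[
\limsup_n\Big|\int A^n_+A^n_mf^n\Big|\le C\theta\,\omega(s,\theta)+C\theta\,\big(d(s)+D(s)\big)D(s).
\]
We insert these three estimates into \eqref{key}, divide by $\theta$ and let $\theta\to0$. This gives
\[
d(t)^2\le CD(t)^2+C\int_0^t(d+D)D\,ds\le CD(t)^2,\qquad t\in\G .
\]
By Gronwall's lemma, $d=0$ on $\G$. Hence \eqref{strong} holds, and $\Sigma^n(t)\to\Sigma(t)$ strongly in $H^1$ for $t\in\G$.

\subsection{The collision law}\label{S52}

We can now pass to the limit in \eqref{key}. For $\psi\in H^1(\Omega)$, $A=\Sigma-\psi$ and $s<t$ in $\G$,
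\begin{equation}\label{limkey}
J(t)\le J(s)-\int_s^t\mathrm e^{\nu t'}\!\int A_+A_mf\,dm\,dt',\qquad J=-\mathrm e^{\nu t}\int A_+\Big(\frac12A_m^2+A_mu\Big).
\end{equation}

Let $O=\{\Sigma(t)>\Sigma(s)\}$ and $0\le\eta\in C_c^\infty(O)$. We choose $\psi=\Sigma(t)-\theta\eta$. For small $\theta>0$ we have $A(s)\le0$, so $J(s)=0$. At time $t$ we have $A=\theta\eta$, so
\[
J(t)=\frac{\theta^2}2\,\mathrm e^{\nu t}\la u_m(t),\eta^2\ra+\mathcal O(\theta^3),
\]
where the bracket is the pairing of distributions. At times of $\G$ between $s$ and $t$ we have $A_+\le\theta\eta$, and \eqref{fm} gives
\[
-\int A_+A_mf=\frac12\la f_m,A_+^2\ra\le\kappa_-\theta^2\int\eta^2 .
\]
We divide \eqref{limkey} by $\theta^2$ and let $\theta\to0$. Since $\eta^2$ may be taken to be a translate of a mollifier, we obtain
\begin{equation}\label{ole}
u_m(t)\le2\kappa_-(t-s)\quad\text{in the sense of distributions on }\{\Sigma(t)>\Sigma(s)\}.
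\end{equation}

To pass from velocities to positions, let $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$, and put $\Delta^n(t')=\Sigma^n(t')-\Sigma^n(s)$. Then
\[
\int\chi\Delta^n(t)\,\tau^n(t)=\int_s^t\!\!\int\chi S^n\tau^n-\int_s^t\la(\chi\Delta^n)_m,u^n\ra\,dt' .
\]
The first term on the right tends to zero by \eqref{Stau}, because $\int\chi^2\tau^n=-\la(\chi^2)_m,X^n\ra$ is bounded. The other terms converge by \eqref{strong}. Let $\Delta$ be the limit of $\Delta^n$. For $t'\in\G\cap(s,t)$, the function $\chi\Delta(t')$ is the $H^1$ limit, as $\vartheta\downarrow0$, of the functions $(\chi\Delta(t')-\vartheta)_+$. These have compact support in $\{\Sigma(t')>\Sigma(s)\}$, so \eqref{ole} applies. Using also $\Delta(t')\le\Delta(t)$, we find
\[
\int\chi\Delta(t)\,dX(t)=-\int_s^t\la(\chi\Delta)_m,u\ra\,dt'\le\kappa_-(t-s)^2\int\chi\Delta(t)\,dm .
\]
As $\chi$ is arbitrary, this is \eqref{inel}. Thus $X$ is an inelastic solution.

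\subsection{Proof of Theorem \ref{T1} and of Theorem \ref{T2}(ii)}\label{S53}

Sections \ref{S51} and \ref{S52} give the convergence claimed in Theorem \ref{T2}(ii). If $\kappa\ge0$, then \eqref{inel} with $s=0$ says that $X(t)$ is constant on each component of $\{\Sigma(t)>0\}$. By (K1), $w-X_t=\Sigma_m\in N_\K(X)$. So $(X,w)$ satisfies \eqref{lam} with $\lambda=0$. By uniqueness, the whole sequence converges to the sticky solution.

It remains to check that \eqref{strong} and $\beta_n\to0$ imply that the limit solves \eqref{E}. By (K2), $u(t)$ is a function of $X(t)$ for a.e.\ $t$, and this function is the Eulerian velocity. The continuity equation follows from the chain rule. For $\zeta\in C_c^\infty([0,T)\times\R)$, evaluated at $(t,X^n)$, equation \eqref{L} gives
\[
\int_0^T\!\!\int\Big(u^n\zeta_t+(u^n)^2\zeta_x+(f^n-\nu u^n)\zeta+S^n\tau^n\zeta_x\Big)+\int u^n_0\,\zeta(0,X_0^n)=0 .
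\]
The term containing $S^n$ tends to zero by \eqref{Stau}, since $\int\zeta_x(t,X^n)^2\tau^n\,dm\le\int_\R\zeta_x^2\,dx$. All other terms converge by \eqref{strong}. Finally, the mean of $2m-1$ over a level set $\{X(t)=x\}$ of positive measure equals $(\operatorname{sgn}*\vr)(x)$. Therefore
\[
\int f[X]\,\zeta(t,X)\,dm=-\int_\R\zeta\,(\pa_xW*\vr)\,d\vr,
\]
and the momentum equation follows. \qed

\subsection{Proof of Theorem \ref{T2}(i) and (iii)}

Let $\lambda_n=\delta_n/\ep_n\to\lambda<\infty$. Let $(X,v)$ solve \eqref{lam}, and put $\xi=v-X_t$. Since $p^n_m=\lambda_n(v^n-u^n)$, equation \eqref{v} is \eqref{volt} with $\lambda_n$ in place of $\lambda$ and with initial value $v_0^n\to u_0$. Hence
\begin{equation}\label{vv}
\|v^n(t)-v(t)\|\le o(1)+C\sup_{[0,t]}\|X^n-X\| .
\end{equation}
From $X^n_t=v^n-\vp_m^n$ we get
\[
\frac12\frac d{dt}\|X^n-X\|^2=\la X^n-X,v^n-v\ra+\la X^n-X,\xi\ra-\la X^n,\vp^n_m\ra+\la X,\vp_m^n\ra .
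\]
The second term on the right is nonpositive. The third equals $\int\vp^n\tau^n-[\vp^nX^n]\le C\ep_n^{1/\gamma}$. In the fourth we split $\vp^n=(\vp^n-\ep_n)_++\min\{\vp^n,\ep_n\}$. The first part belongs to $H_0^1$, so by (K1) its contribution is nonpositive. The second part tends to zero uniformly and is bounded in $H^1$, so its contribution tends to zero in $L^1(0,T)$. Gronwall's lemma and \eqref{vv} give $(X^n,v^n)\to(X,v)$ in $C([0,T];L^2)$.

It follows that $u^n\rightharpoonup X_t$ and $\vp^n_m\rightharpoonup\xi$ in $L^2((0,T)\times\Omega)$. We have $-\vp\tau_t=(\vp\tau)_t/(\gamma-1)$, and $\vp$ decreases in time at the ends. So
\[
\int_0^T\la u^n,\vp^n_m\ra\,dt=\int_0^T[\vp^nu^n]\,dt+\frac1{\gamma-1}\int\vp^n\tau^n\,\Big|_{t=0}^{t=T}\ge-\ep_n[X_0^n]-C\ep_n^{1/\gamma}.
\]
Since $\la X_t,\xi\ra=0$ by (K2), we conclude that
\[
\limsup_n\int_0^T\big(\|u^n\|^2+\|\vp^n_m\|^2\big)\le\int_0^T\|v\|^2=\int_0^T\big(\|X_t\|^2+\|\xi\|^2\big).
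\]
Hence both weak limits are strong. By Section \ref{S53} the limit solves \eqref{E}, and (i) is proved.

For (iii), put $y=m-\frac12$. For the model \eqref{model} we have $f[X]=2y-X$. Take $X_0=y$ and $u_0=-c_0y$. For large $c_0$, the solution of
\begin{equation}\label{osc}
a''+a'+a=2
\end{equation}
with $a(0)=1$, $a'(0)=-c_0$ has a first zero $t_1$, and $a'(t_1)=-c<0$. The $\lambda$-solution has the form $X=a(t)y$, $v=b(t)y$, and consists of three stages.
\begin{itemize}
\item On $[0,t_1]$, $a$ solves \eqref{osc} and $b=a'$.
\item From $t_1$ on, $a=0$ and $b'=2-\lambda b$, with $b(t_1)=-c$. This satisfies \eqref{lam} as long as $b\le0$, because $-y\in N_\K(0)$. The function $b$ reaches zero after the time stated in the theorem.
\item Afterwards $a$ solves \eqref{osc} starting from $a=a'=0$, and $b=a'$. It stays positive, since $(a-2)^2+(a')^2$ decreases strictly from the value $4$.
\end{itemize}
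The length of the second stage is strictly decreasing in $\lambda$.

For an inelastic solution, on the other hand, $I(t)=\la y,X(t)\ra$ satisfies
\[
I''+I'+I=\frac16+\frac d{dt}\int\Sigma\ge\frac16
\]
in the sense of distributions. So $X$ cannot vanish on a time interval. \qed

\subsection{Proof of Theorem \ref{T3}}

\emph{The function $r$.} Regarding \eqref{Z} as a linear equation with a bounded coefficient and source $-b$, we see that $Z>0$ on $(-1,0]$. Also $Z\le(1-b^2)/2$, with equality if $\beta=\infty$. Hence $0<r\le1$ and $r(\infty)=1$. Since $Z'(r)=-r<0$, the zero depends continuously on $1/\beta\in[0,\infty)$. By comparison it is strictly increasing in $\beta$. Finally $Z\le\beta/(\gamma-1)$, and $Z'\le-b$ gives $r^2\le2Z(0)$. Thus $r\to0$ as $\beta\to0$.

\medskip
\noindent\emph{Affine solutions.} The function $G=(Y_m)^{-\gamma}=\hat\vr(Y)^\gamma$ satisfies $G_m=-Y$ and vanishes at both ends. Therefore $\tilde X=a(t)Y$ solves \eqref{L} if
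\[
a''=\delta a^{-\gamma}+\ep(a^{-\gamma})',\qquad a(0)=1,\quad a'(0)=-1 .
\]
Put $Z=\delta a^{1-\gamma}/(\gamma-1)$ and $b=a'-\ep a^{-\gamma}$. The energy $\frac12(a')^2+Z$ is nonincreasing. So $a$ is global, positive, and Lipschitz uniformly in $\ep$ and $\delta$. Moreover
\begin{equation}\label{ab}
b'=\delta a^{-\gamma}=\delta^{1-\gamma'}\big((\gamma-1)Z\big)^{\gamma'}>0,\qquad a'-b=\Big(\frac{(\gamma-1)Z}{\beta}\Big)^{\gamma'} .
\end{equation}
Since $Z'=-b'a'$, as a function of $b$ the quantity $Z$ solves the equation in \eqref{Z}, with the value $\delta/(\gamma-1)$ at $b=-1-\ep$.

Let $n\to\infty$. Let $Z_*$ be the solution of \eqref{Z} for $\beta_*$, and $r=r(\beta_*)$. The solutions of this equation depend continuously on the data and on $1/\beta$. Since $Z_n>0$ and $Z_*$ changes sign at $r$, we have $b_n\le r+o(1)$. Along a subsequence, $a_n\to\bar a\ge0$ uniformly, and $b_n\to\bar b$ pointwise, where $\bar b$ is nondecreasing with values in $[-1,r]$.

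By the first formula in \eqref{ab}, for each $\vartheta>0$ the measure of $\{t:Z_n(t)\ge\vartheta\}$ tends to zero. Hence $Z_*(\bar b)=0$ a.e., that is, $\bar b\in\{-1,r\}$ a.e. The second formula gives $\bar a'=\bar b$ a.e. Where $\bar a>0$ we have $b_n'\to0$ locally uniformly, so $\bar b$ can jump only when $\bar a=0$. Since $\bar a\ge0$, it must jump at $t=1$. Thus $\bar a$ is the function in the theorem, and the whole sequence converges.

\medskip
\noindent\emph{Regular data.} The density of $\tilde X$ vanishes at the ends, so we approximate it. Fix $n$ and let $Y_h(m)=Y(h+(1-2h)m)$. For small $h>0$, the pair $(Y_h,-Y_h)$, corrected as in \eqref{corr}, is regular and has $S\ge0$. Let $X^h$ be the corresponding classical solution. As $h\to0$, the initial values of $X^h$ and $v^h$ tend in $L^2$ to those of $\tilde X$ and $\tilde v=bY$, and the end values of $\vp^h$ tend to zero uniformly in time.

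Both pairs satisfy $X_t=v-\vp_m$ and \eqref{volt} with $\lambda=\delta/\ep$ and their own initial values. Since $\vp$ is a decreasing function of $\tau$, $\tilde\vp$ vanishes at the ends, and $[\vp^hX^h]\ge0$,
\[
\frac12\frac d{dt}\|X^h-\tilde X\|^2\le\la X^h-\tilde X,v^h-\tilde v\ra+[\vp^h\tilde X].
\]
The function $\tilde X$ is bounded, so Gronwall's lemma gives $X^h\to\tilde X$ in $C([0,T];L^2)$ as $h\to0$. We choose $h_n\to0$ so that this distance is at most $1/n$, and we take the corrections \eqref{corr} to tend to zero in $L^2$. The resulting data are well prepared for $(Y,-Y)$, because $\sigma_n=0$, $\|\pa_m\vp_0^n\|\le C\ep_n$ and $[X_0^n]\le2\ell$.

Finally, $X=(1-t)_+Y$ and $v=-Y$ satisfy \eqref{lam} with $\lambda=0$, so this is the sticky solution. \qed

\end{document}
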